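\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\D{{\mathscr{D}}}
\def\PP{{\mathscr{P}}}
\def\B{{\mathscr{B}}}
\def\C{{\mathscr{C}}}
\def\F{{\mathbb{F}}}
\def\Aut{{\mathrm{Aut}}}
\def\Out{{\mathrm{Out}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\len{{\mathrm{len}}}

\title{Long chains of partitions in flag-transitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Devillers and Praeger constructed flag-transitive $2$-$(v,k,\lambda)$ designs whose group preserves a chain of point-partitions of any prescribed length $s$. Their groups are iterated wreath products and their values of $\lambda$ are very large. We show that both features are essentially forced. There are absolute constants $s_0$ and $\delta>0$ such that, whenever $s\geq s_0$, the group has a chief factor with at least $v^\delta$ simple direct factors, and $\lambda\geq 2^{v^\delta}$. It follows that the least $\lambda$ admitting a chain of length $s$ satisfies $\log_2\log_2\log_2\lambda=s+O(1)$, and that the chain length is absolutely bounded for flag-transitive symmetric designs. The proof uses the classification of finite simple groups.
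\end{abstract}

\maketitle

\section{Introduction}

We study how the length of a chain of invariant partitions in a flag-transitive design depends on the parameter $\lambda$. A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\PP,\B)$ has a set $\PP$ of $v$ points and a set $\B$ of $k$-subsets of $\PP$, called blocks, such that every pair of points lies in exactly $\lambda$ blocks. We assume that $2\leq k<v$. A group $G\leq\Aut(\D)$ is \emph{flag-transitive} if it is transitive on incident point-block pairs. Following \cite{ADP}, we call $G$ \emph{$s$-chain-imprimitive} if it preserves each member of a strictly increasing chain of partitions
\begin{equation}\label{eq:chain}
{\textstyle\binom{\PP}{1}}=\C_0\prec\C_1\prec\dots\prec\C_s=\{\PP\}.
\end{equation}

Higman and McLaughlin \cite{HM} proved that a flag-transitive group is point-primitive if $\lambda=1$. Davies \cite{Da} showed that each $\lambda$ allows only finitely many point-imprimitive examples, and Devillers and Praeger \cite{DP} obtained the explicit bound $v\leq(2\lambda^2(\lambda-1)-2)^2$. See \cite{Mo} for recent work on prime $\lambda$. Amarra, Devillers and Praeger then showed that $s$ can be arbitrarily large, first for block-transitive designs \cite{ADP0} and then for flag-transitive designs \cite{ADP}. They asked for further families with $s$ unbounded \cite[Problem 1]{ADP}.

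These results leave an exponential gap. The parameter conditions of \cite{ADP} and the bound of \cite{DP} imply that $s\leq\log_2\log_2\lambda+O(1)$, whereas in the known examples $\lambda$ is triply exponential in $s$. In particular they do not decide whether long chains can occur in symmetric designs, or in designs with polynomially many blocks. Our main result closes the gap. It shows that, for long chains, the polynomial bound on $v$ can be replaced by a power of $\log\lambda$.

\begin{theorem}\label{thm:lambda}
There are absolute constants $s_0$ and $\delta>0$ such that, if a $2$-$(v,k,\lambda)$ design admits a flag-transitive, $s$-chain-imprimitive group with $s\geq s_0$, then
\[
\lambda\geq 2^{v^\delta}.
\]
Moreover, if $\lambda(s)$ denotes the least $\lambda$ for which such a design exists with chain length $s$, then
\[
\log_2\log_2\log_2\lambda(s)=s+O(1)\qquad\text{as } s\to\infty.
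\]
\end{theorem}

Since $\lambda<2^v$ always holds, the first assertion is best possible apart from the values of the constants. We deduce Theorem~\ref{thm:lambda} from a structure theorem. It says that the group must have a section resembling the base group of a large wreath product.

\begin{theorem}\label{thm:chief}
There are absolute constants $s_1$ and $\delta_1>0$ such that, if $G$ is a flag-transitive, $s$-chain-imprimitive group of automorphisms of a $2$-design with $v$ points, and $s\geq s_1$, then some chief factor of $G$ is a direct product of at least $v^{\delta_1}$ simple groups (abelian or non-abelian).
\end{theorem}

\begin{corollary}\label{cor:bounded}
Let $G$ be flag-transitive and $s$-chain-imprimitive on a $2$-design $\D$. If $\D$ is symmetric, or if $G$ is quasiprimitive on points, then $s$ is bounded by an absolute constant.
\end{corollary}

Some comments follow in Subsection~\ref{sub:comments}. Section~\ref{sec:chain} contains the counting arguments, and Section~\ref{sec:linear} the results we need about linear groups. In Section~\ref{sec:bounded} we bound the chain length when $G$ has a transitive normal subgroup of bounded structure. Theorem~\ref{thm:chief} is proved in Section~\ref{sec:chief}, and the remaining statements in Section~\ref{sec:lambda}.

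\subsection{Comments on the results}\label{sub:comments}

(a) \emph{Comment on flag-transitivity.}\quad Taking $d=2$ in \cite[Construction 6.1]{ADP} gives a flag-transitive design with $v=2^{2^s}-1$, $k=2^{2^s-1}$ and classes of sizes $2^{2^i}-1$. The hyperplane complements of $\mathrm{PG}(2^s-1,2)$ form a symmetric design with the same $v$ and $k$. A Singer cycle is block-transitive on it and preserves a chain with the same class sizes. So Theorem~\ref{thm:lambda} fails for block-transitive designs.

\medskip
(b) \emph{Comment on the proof.}\quad Two ingredients carry most of the argument. Lemma~\ref{lem:action} shows that a point stabiliser is transitive in every small transitive action of $G$. Lemma~\ref{lem:orbit} gives an arithmetic property of linear groups that are almost transitive on vectors. Several other tools are adapted from the literature. The induced designs in Lemma~\ref{lem:induced} go back to Camina and Zieschang \cite{CZ}, Lemma~\ref{lem:base} uses an idea of Babai \cite{Ba}, and Lemma~\ref{lem:frob} is a Clifford-theoretic argument in the style of Feit and Tits \cite{FT}.

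\medskip
(c) \emph{Comment on the constants.}\quad Our proof does not give explicit values for $s_0$ and $\delta$. We cannot take $s_0=2$, because $\Gamma\mathrm{L}_n(4)$ is flag-transitive and point-imprimitive on the hyperplane complements of $\mathrm{PG}(2n-1,2)$; see \cite{Da}.

\begin{problem}
Find the least possible value of $s_0$. Can $\delta$ be taken arbitrarily close to $1$ when $s$ is large?
\end{problem}

\section{Chain imprimitivity}\label{sec:chain}

Throughout, $G\leq\Aut(\D)$ is flag-transitive, $b$ is the number of blocks, and $r$ is the number of blocks on a point. Recall that $bk=vr$, $r(k-1)=\lambda(v-1)$, and $r\geq k$ by Fisher's inequality. Write
\[
\frac{k-1}{v-1}=\frac{\lambda}{r}=\frac{a}{\rho}\quad\text{in lowest terms,}\qquad\text{and}\qquad \beta=\beta(\D)=\frac{k-1}{v-k}=\frac{a}{\rho-a}.
\]
Let $\len(\D,G)$ be the largest $s$ for which there is an invariant chain \eqref{eq:chain}. This is the maximal length of a chain of subgroups from a point stabiliser $G_\alpha$ to $G$. We write $X^\Omega$ for the group induced by $X$ on a set $\Omega$.

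\subsection{Designs induced by a partition}

In the next lemma, blocks that give the same subset are identified.

\begin{lemma}\label{lem:induced}
Let $\C$ be a nontrivial $G$-invariant partition with $e$ classes of size $c$, and let $C\in\C$.
\begin{enumerate}[(a)]
\item The non-empty sets $B\cap C$, for $B\in\B$, are the blocks of a $2$-design $\D_C$ on which $G_C^C$ is flag-transitive. It has the same values of $a,\rho,\beta$ as $\D$, and $c\equiv e\equiv1\pmod\rho$.
\item The sets of classes met by the blocks are the blocks of a $2$-design $\D/\C$ on which $G^\C$ is flag-transitive. Its block size $m$ divides $k$, and
\[
m-1=\beta c\,(e-m),\qquad \beta(\D/\C)=\beta c>1,\qquad e\geq\beta c+2,\qquad m>e/2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By flag-transitivity, all non-empty sets $B\cap C$ have the same size $y$. Counting the blocks on a point of $C$ gives $y-1=a(c-1)/\rho$. Hence $2\leq y<c$ and $\rho$ divides $c-1$. Since $\rho$ divides $v-1$, it also divides $e-1$. Any two classes are met by $\lambda c^2/y^2$ blocks. In both structures the multiplicities of the blocks are constant, by transitivity. Finally $m=k/y$ satisfies
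\[
m-1=\frac{ac(e-1)}{\rho y},\qquad e-m=\frac{(\rho-a)(e-1)}{\rho y}>0,
\]
and $\beta c+1=\rho y/(\rho-a)>2$. All the assertions follow.
\end{proof}

For an invariant chain \eqref{eq:chain}, let $c_i$ be the size of a $\C_i$-class, and put $e_i=c_i/c_{i-1}$ and $u_i=\beta c_i$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[(a)]
\item We have $e_{i+1}>u_i$ for $1\leq i<s$, and $u_i>\rho^{2^{i-2}}$ for $2\leq i\leq s$. In particular, if $s\geq3$ then $v>e_s>\rho^{2^{s-3}}\geq2^{2^{s-3}}$.
\item Suppose that $\beta\geq1$. Then $c_{i+1}>c_i^2$ for $1\leq i<s$. If $G$ is primitive on $\C_{s-1}$, then every normal subgroup that acts nontrivially on $\C_{s-1}$ is transitive on $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:induced} to the design on a $\C_{i+1}$-class. This gives $e_{i+1}>u_i>1$ and $e_{i+1}>\rho$. So $u_2>\rho$ and $u_{i+1}=u_ie_{i+1}>u_i^2$, which proves (a).

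If $\beta\geq1$, then every nontrivial invariant partition has more classes than it has points in a class, and the same holds in each design $\D_C$. A normal subgroup as in (b) is transitive on $\C_{s-1}$, so its orbits have size at least $e_s>\sqrt v$. They therefore cannot form a nontrivial partition.
\end{proof}

\begin{lemma}\label{lem:add}
Suppose that the orbits of a normal subgroup $A$ of $G$ form a nontrivial partition $\C$, and let $C\in\C$. Then $\len(\D,G)\leq\len(\D_C,G_C^C)+\len(\D/\C,G^\C)$.
\end{lemma}

\begin{proof}
Let $\alpha\in C$, so that $G_C=G_\alpha A$. If $G_\alpha\leq H\leq H'$, with $HA=H'A$ and $H\cap G_C=H'\cap G_C$, then $H'=H(H'\cap A)=H$. So each step in a chain of subgroups from $G_\alpha$ to $G$ gives a step either above or below $G_C$.
\end{proof}

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:action}
If $G$ acts transitively on a set $\Omega$, and $G_\alpha$ is intransitive on $\Omega$, then $k<|\Omega|^4$.
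\end{lemma}

\begin{proof}
Let $A_\alpha$ be a $G_\alpha$-orbit in $\Omega$, and put $\theta=|A_\alpha|/|\Omega|$, so that $0<\theta<1$. For a point $\gamma=\alpha^g$ put $A_\gamma=A_\alpha^g$. For $\omega\in\Omega$, the set $Z_\omega=\{\gamma\in\PP\mid\omega\in A_\gamma\}$ has size $\theta v$. Counting the points and pairs of points of $Z_\omega$ in blocks gives
\[
\sum_{B\in\B}\big(|B\cap Z_\omega|-\theta k\big)^2=(r-\lambda)\theta(1-\theta)v .
\]
Fix a block $B$ containing $\alpha$. Since $G$ is transitive on $\B$ and on $\Omega$, it follows that
\begin{equation}\label{eq:var}
\frac1{|\Omega|}\sum_{\omega\in\Omega}\Big(\frac{|B\cap Z_\omega|}{k}-\theta\Big)^2=\frac{(r-\lambda)\theta(1-\theta)}{rk},
\end{equation}
which is positive and less than $1/k$.

Choose $\omega$ whose term in \eqref{eq:var} is non-zero, and let $O$ be its $G_B$-orbit. Since $G_B$ is transitive on $B$, double counting gives $|B\cap Z_\omega|/k=|A_\alpha\cap O|/|O|$. This differs from $\theta$ by at least $1/(|O||\Omega|)$. So the members of $O$ contribute at least $1/(|O||\Omega|^3)\geq|\Omega|^{-4}$ to the left side of \eqref{eq:var}.
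\end{proof}

\begin{lemma}\label{lem:base}
We have $|G|\leq b^{\lceil2\rho\ln v\rceil}$.
\end{lemma}

\begin{proof}
A random block contains exactly one of two given points with probability
\[
\frac{2(r-\lambda)}{b}=\frac{2k}{v}\Big(1-\frac a\rho\Big)\geq\frac{2a(\rho-a)}{\rho^2}\geq\frac1\rho .
\]
So, with positive probability, $\lceil2\rho\ln v\rceil$ independent random blocks separate every pair of points. Only the identity fixes each of these blocks.
\end{proof}

\section{Linear groups}\label{sec:linear}

For a non-abelian simple group $S$, let $\mu(S)$ be its minimal permutation degree. If $S$ is a composition factor of a permutation group of degree $n$, then $\mu(S)\leq n$. For $S$ of Lie type, $\dim S$ denotes the dimension of the ambient simple algebraic group. We use the following consequences of the tables in \cite[Chapter 5]{KL}:
\begin{itemize}
\item $|\Out(S)|=O(\log\mu(S))$;
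\item if $S$ is of Lie type then $\log|S|=O(\log^2\mu(S))$, and $|S|\leq\mu(S)^{O(1)}$ when $\dim S$ is bounded;
\item if $S$ is a classical group of large degree $n$ with field parameter $q$, then $\mu(S)=q^{n-O(1)}$, or $q^{2n-O(1)}$ in the unitary case.
\end{itemize}

\subsection{Frobenius sections}

For a prime $p$ and a finite group $\Gamma$, consider the sections of $\Gamma$ that are Frobenius groups with an elementary abelian $p$-group as kernel and with a cyclic complement. Let $\varphi_p(\Gamma)$ be the largest order of such a complement, or $1$ if there is no such section.

\begin{lemma}\label{lem:frob}
If $\Gamma$ is a finite subgroup of $\GL_n(F)$, where $F$ does not have characteristic $p$, then $\varphi_p(\Gamma)\leq n^2$.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed and that $\Gamma$ maps onto a Frobenius group $V\langle z\rangle$, where $V$ is an irreducible $\F_p\langle z\rangle$-module and $z$ has order $f=\varphi_p(\Gamma)$. By the Frattini argument there are a $p$-subgroup $P$ mapping onto $V$ and a $p'$-element $x$ that normalises $P$ and maps to $z$. Take $P$ minimal for this $x$. Then $P/\Phi(P)\cong V$, by Maschke's theorem.

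Let $\theta$ be a nontrivial irreducible constituent of $P$, and let its stabiliser $\langle x_1\rangle$ have index $i$ in $\langle x\rangle$. Then $n\geq i\theta(1)$, so it suffices to show that $\theta(1)^2\geq f/i$. Put $Q=P/\ker\theta$. The element $x_1$ induces a semiregular group of order at least $f/i$ on $V\setminus\{0\}$. Hence every proper $x_1$-invariant subgroup $Q_1$ of $Q$ satisfies
\begin{equation}\label{eq:index}
|Q:Q_1|\geq|Q:Q_1\Phi(Q)|>f/i .
\end{equation}

Suppose that $Q$ has a non-central abelian characteristic subgroup. The linear characters of this subgroup that occur in $\theta$ form a $Q$-orbit of length between $2$ and $\theta(1)$. By coprime action $x_1$ fixes one of them. Applying \eqref{eq:index} to its stabiliser gives $\theta(1)>f/i$.

Otherwise $Q$ has class at most $2$, so $\theta(1)^2=|Q:Z(Q)|$. If $Q$ is non-abelian, apply \eqref{eq:index} to $Z(Q)$. If $Q$ is abelian, then $x_1$ centralises $Q$, and so $f/i\leq1$.
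\end{proof}

There is an absolute constant $\kappa_0>0$ such that, for all sufficiently large simple groups $S$,
\begin{equation}\label{eq:simple}
\varphi_p(S)\geq\mu(S)^{\kappa_0},
\end{equation}
where $p$ is the defining characteristic if $S$ is of Lie type, and $p=2$ if $S$ is alternating. For $A_n$, use $\mathrm{AGL}_1(2^j)$ with $n/2<2^j\leq n$. For a classical group of large degree $n$, use a subgroup $\SL_j(q)$ with $j\geq n/2-1$; this contains a Frobenius group with kernel of order $q^{j-1}$ and complement of order $(q^{j-1}-1)/(q-1)$. In bounded rank, use the centre of a suitable root subgroup and the cyclic group induced on it by a maximally split torus.

\subsection{Primitive linear groups}

The next lemma is a form of the standard structure theory of primitive linear groups. The term $o(1)$ refers to $|V|\to\infty$ and is uniform in $p$.

\begin{lemma}\label{lem:prim}
Let $V$ be a vector space over $\F_p$, and let $J\leq\GL(V)$ be irreducible and primitive. Then $J$ has a cyclic normal subgroup $Z$, semiregular on $V\setminus\{0\}$, and a normal subgroup $E$, with $|J:ZE|=|V|^{o(1)}$. The group $E$ centralises $Z$ and is a central product of quasisimple groups, each of which is either
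\begin{enumerate}[(i)]
\item of Lie type in characteristic $p$; or
\item an alternating group $A_n$ with $n>(\log_2|V|)^{2/3}$, such that $V$ is a direct sum of copies of the fully deleted permutation module.
\end{enumerate}
At most one factor is of type {\rm(ii)}.
\end{lemma}

\begin{proof}
Put $L=\log_2|V|$. Every normal subgroup of $J$ acts homogeneously. So a maximal abelian normal subgroup $Z$ is cyclic and semiregular, and $J_0=C_J(Z)$ has index at most $L$. The generalised Fitting subgroup $F^*(J_0)$ is a central product of $Z$, some $\pi$-groups of symplectic type with central quotients of order $\pi^{2j}$, and some quasisimple groups. The product of the numbers $\pi^j$ and of the degrees of the quasisimple factors is at most $L$. Hence there are at most $\log_2L$ factors other than $Z$. Since $F^*(J_0)$ is self-centralising in $J_0$, and $J_0$ centralises $Z$, we obtain $|J:F^*(J_0)|\leq\exp(O(\log^2L))$.

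By Lemma~\ref{lem:frob} and \eqref{eq:simple}, a factor of Lie type in characteristic other than $p$ has order at most $\exp(O(\log^2L))$. So all of the following together contribute $|V|^{o(1)}$: these factors, the groups of symplectic type modulo $Z$, the factors of bounded order (among which we count all exceptional covers), and the alternating factors of degree at most $L^{2/3}$.

Let $E$ be the product of the remaining factors. An alternating factor of degree $n>L^{2/3}$ has irreducible constituents of dimension at most $L<n^{3/2}$. These are fully deleted permutation modules, by \cite{Ja} and \cite[\S5.3]{KL}. There is at most one such factor, because $(L^{2/3}-2)^2>L$.
\end{proof}

We use the following facts for a factor $E_1$ of type (i); see \cite[\S5.4]{KL}. The module $V$ is a direct sum of copies of an irreducible $\F_pE_1$-module $W$. Over its endomorphism field, $W$ has dimension at least $2$. The fixed space in $W$ of a Sylow $p$-subgroup of $E_1$ is a line over that field, namely the highest weight line.

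\begin{lemma}\label{lem:orbit}
There is an absolute constant $\eta_0>0$ with the following property. Let $V\neq0$ be a vector space over $\F_p$, and let $X\leq\GL(V)$ have an orbit $M$ of size $m\geq(1-\eta)|V|$, where $0<\eta\leq\eta_0$ and $p\nmid m$. Then there is a power $q$ of $p$ such that $q\geq1/\eta$ and $\gcd(m,q-1)\geq q^{2/3}$.
\end{lemma}

\begin{proof}
The image of $M$ in an irreducible quotient of $V$ is an orbit of density at least $1-\eta$ whose size divides $m$. So we may assume that $V$ is irreducible.

Write $V=W_1\oplus\dots\oplus W_z$, where $X$ permutes the summands and the stabiliser $X_1$ of $W_1$ is primitive on $W_1$. Identify the summands so that $X\leq X_1^{W_1}\wr S_z$. The multiset of $X_1$-orbits containing the coordinates of a vector is constant on $M$. By conditioning on all coordinates but one, we see that some $X_1$-orbit $M_1$ has density at least $1-\eta$ in $W_1$. For a random vector, the number of coordinates outside $M_1$ is binomial with parameter at most $\eta$. Such a variable takes no non-zero value with probability greater than $1/2$, and so $M\subseteq M_1^z$. Every $X_1$-orbit in $M$ then projects onto $M_1$, so $|M_1|$ divides $m$.

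Thus we may assume that $X$ is primitive. We show that $q=|V|$ has the required properties. Since $0\notin M$, we have $|V|\geq1/\eta$, so $|V|$ is large. Let $Z$ and $E$ be as in Lemma~\ref{lem:prim}.

\smallskip\noindent\emph{Case 1: $E=1$.}\quad Here $|Z|\geq m|V|^{-o(1)}\geq|V|^{2/3}$, and $|Z|$ divides both $m$ and $|V|-1$.

\smallskip\noindent\emph{Case 2: $E$ has a factor $E_1$ of type {\rm(i)}.}\quad Let $V=W^j$ as above, and let $\F_{q_1}$ be the endomorphism field of $W$. As $E_1$ is subnormal in $X$, the lengths of its orbits in $M$ divide $m$. So each vector in $M$ is fixed by a Sylow $p$-subgroup of $E_1$, and its $j$ coordinates lie on one $\F_{q_1}$-line. If $j\geq2$, this holds for at most $3/4$ of all vectors. Hence $V=W$, and $M$ is covered by the conjugates of the highest weight line $\Lambda$.

Let $W_0$ be the hyperplane complementary to $\Lambda$ that is invariant under the opposite Sylow $p$-subgroup $U^-$. By the Bruhat decomposition, the conjugates of $\Lambda$ outside $W_0$ form one $U^-$-orbit, so their number is a power of $p$. The number of all lines outside $W_0$ is also a power of $p$. If these numbers were different, at least a quarter of all vectors would lie outside $M$. So they are equal. Since the conjugates of $W_0$ intersect trivially, $E_1$ is transitive on the lines of $W$. Therefore $(|V|-1)/(q_1-1)$ divides $m$. This suffices if $W$ has dimension at least $3$ over $\F_{q_1}$. In dimension $2$ we have $E_1=\SL_2(q_1)$, and $m=|V|-1$.

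\smallskip\noindent\emph{Case 3: $E=A_n$.}\quad We show that this case does not occur. The vectors of $V$ are the $n$-tuples with sum zero over some vector space $V'$, taken modulo constant tuples if $p$ divides $n$. Also $X\leq S_n\times\GL(V')$. Put $Q=|V'|$, so that $|Z|<Q$ and $|V|\geq Q^{n-2}$. If $Q>n^2$, then $|X|\leq|V|^{1/2+o(1)}<m$, which is impossible. So $Q\leq n^2$.

Let $I$ be the number of pairs of equal entries in a random vector. Then $I$ is constant on $M$. Any eight entries are independent and uniform. Hence $I$ has variance $\sigma^2=\binom n2Q^{-1}(1-Q^{-1})$. Expanding its fourth central moment as a sum over multigraphs with four edges shows that this moment is
\[
O\big(n^2/Q+n^4/Q^2+n^3/Q^2+n^4/Q^3\big)=O(\sigma^4).
\]
By the Cauchy--Schwarz inequality, the constant value of $I$ on $M$ is within $O(\eta^{1/2}\sigma)$ of the mean, and then $\sigma^2=O(\eta^{1/2}\sigma^2)$. This is false if $\eta_0$ is small enough.
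\end{proof}

\begin{lemma}\label{lem:affine}
For each $\kappa>0$ there is $\kappa'>0$ with the following property. Let $V$ be an elementary abelian $p$-group of sufficiently large order that is a chief factor of a group $\Gamma$. Suppose that every $\Gamma$-orbit on non-zero vectors of the dual module $V^*$ has size at least $|V|^\kappa$. Then $\varphi_p(\Gamma)\geq|V|^{\kappa'}$.
\end{lemma}

\begin{proof}
Decompose $V^*$ into at most $\log_2|V|$ summands permuted by $\Gamma$, such that the stabiliser of a summand $W$ induces a primitive group $J$ on $W$. Every $J$-orbit on $W\setminus\{0\}$ has size at least $|V|^{\kappa/2}$. In particular $|V|^{\kappa/2}\leq|W|\leq|V|$. Apply Lemma~\ref{lem:prim} to $J$.

There is no factor $A_n$ of type (ii). Otherwise the union of the spaces $[W,x]$, over all $3$-cycles $x$, would be an invariant set of size at most $n^3|W|^{2/(n-2)}=|W|^{o(1)}$.

If $|Z|\geq|W|^{\kappa/8}$, then $Z$ and the summand of $V$ dual to $W$ give the required Frobenius section. So assume that every $E$-orbit on $W\setminus\{0\}$ has size at least $|W|^{\kappa/4}$. Let $E_1,\dots,E_j$ be the factors of $E$, and let $W_i$ be an irreducible $\F_pE_i$-submodule of $W$. Let $n_i$ be the length of the $E_i$-orbit of a highest weight vector in $W_i$. An irreducible $E$-submodule of $W$ is a tensor product over its endomorphism field. Hence $n_i\leq|W_i|\leq|W|^{2^{1-j}}$, and the orbit of a tensor product of highest weight vectors gives
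\[
|W|^{\kappa/4}\leq n_1\cdots n_j\leq|W|^{j2^{1-j}} .
\]
So $j$ is bounded, and we may assume that $n_1\geq|W|^{\kappa/4j}$.

Let $S=E_1/Z(E_1)$. By \eqref{eq:simple}, it suffices to prove that $n_1\leq\mu(S)^{O(1)}$. This is clear in bounded rank, so let $S$ be classical of large degree $n$ with field parameter $q$. Then $|W_1|\leq|E_1|^{O(1)}=q^{O(n^2)}$. A module realised over a subfield of index $f$ has dimension at least $(n/2)^f$; see \cite[5.4.6 and 5.4.7]{KL}. It follows that $W_1$ has dimension $O(n^2)$ over its endomorphism field. So its highest weight has $O(n^2)$ conjugates under the Weyl group. The parabolic subgroup stabilising the highest weight line therefore has index $q^{O(n)}$, and $n_1\leq q^{O(n)}$ as required.
\end{proof}

\section{Transitive normal subgroups of bounded structure}\label{sec:bounded}

\begin{proposition}\label{prop:nil}
If $G$ has a nilpotent normal subgroup that is transitive on points, then $\len(\D,G)$ is bounded by an absolute constant.
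\end{proposition}

\begin{proof}
Take a longest invariant chain and suppose that it is very long. Replacing $\D$ by $\D/\C_1$ shortens the chain by one and ensures that $\beta>1$. Let $s$ be the new length, and put $c=c_{s-1}$, $e=e_s$ and $u=u_{s-1}$.

Some Sylow $p$-subgroup of the nilpotent normal subgroup acts nontrivially on $\C_{s-1}$. It is normal in $G$, so it is transitive on $\PP$ by Lemma~\ref{lem:growth}(b). Thus $v=p^N$ for some $N$, and $G$ induces on $\C_{s-1}$ a primitive affine group, acting on a vector space $V$ of size $e$.

Let $M\subseteq V$ be the set of classes met by a block $B$, and put $m=|M|$. Then $M$ is an orbit of $G_B$. By Lemma~\ref{lem:induced},
\[
m-1=u(e-m),\qquad u=\frac{ac}{\rho-a}.
\]
Since $c$ is a power of $p$ greater than $\rho$, it follows that $m\equiv1\pmod p$. Hence $G_B$ fixes the centroid $m^{-1}\sum_{x\in M}x$, and we may assume that $G_B$ acts linearly on $V$.

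Now $(e-m)/e<1/u$. By Lemma~\ref{lem:growth}(a) we have $u>\max\{\rho^6,1/\eta_0\}$ if $s$ is large. So Lemma~\ref{lem:orbit} gives $q=p^j>\rho^6$ with $\gcd(m,q-1)\geq q^{2/3}$. On the other hand, $m$ divides
\[
\rho k=ap^N+(\rho-a).
\]
Choose $N_0\equiv N\pmod j$ with $|N_0|\leq j/2$. Then $\gcd(m,q-1)$ divides $ap^{N_0}+(\rho-a)$ if $N_0\geq0$, and divides $a+(\rho-a)p^{-N_0}$ if $N_0<0$. In each case this is a positive integer not exceeding $\rho\sqrt q$. Hence $q\leq\rho^6$, a contradiction.
\end{proof}

\begin{definition}
A finite group is \emph{$(w,d)$-bounded} if it has a subnormal series of length at most $w$ in which each factor is nilpotent, or simple of order at most $w$, or simple of Lie type and of dimension at most $d$. It is \emph{$w$-bounded} if it is $(w,w)$-bounded.
\end{definition}

These properties pass to quotients and to normal subgroups. Hence a subdirect product of $t$ groups that are $(w,d)$-bounded is $(tw,d)$-bounded. We use the following form of the theorems of Larsen and Pink \cite[Theorems 0.2 and 0.5]{LP}. For the subgroups in (b)(ii), which are the subfield and twisted subgroups, see also \cite[\S5]{LS}.

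\begin{theorem}\label{thm:LP}
\begin{enumerate}[(a)]
\item For each $n$ there is $w$ such that every finite subgroup of $\GL_n(F)$, for any field $F$, is $w$-bounded.
\item For each $d$ there is $w$ such that, if $S$ is simple of Lie type with $\dim S=d$ and $H$ is a proper subgroup of $S$, then either
\begin{enumerate}[(i)]
\item $H$ is $(w,d-1)$-bounded; or
\item the socle $S_1$ of $H$ is simple of Lie type, with $\dim S_1=d$, $|N_S(S_1):S_1|\leq w$ and $|S_1|^2\leq w|S|$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:bounded}
If $G$ has a $(w,d)$-bounded normal subgroup $Y$ that is transitive on points, then $\len(\D,G)$ is bounded in terms of $w$ and $d$.
\end{proposition}

\begin{proof}
We use induction on $d$. The first nontrivial term of a subnormal series as in the definition lies in $F^*(Y)$. So, by refining the generalised Fitting series, we obtain a $G$-invariant series of $Y$ of length at most $2w$ whose factors are nilpotent or are non-abelian chief factors of $G$. By Lemma~\ref{lem:add} and Proposition~\ref{prop:nil}, we may assume that $Y=S^t$ is a non-abelian minimal normal subgroup of $G$, with $t\leq w$. If $|S|$ is bounded then so is $v$. This settles the case $d=0$, and in general we may assume that $S$ is a large group of Lie type with $\dim S=d$. We now use a second induction, on $t$.

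Take a longest invariant chain. As before, we pass to $\D/\C_1$ so that $\beta>1$; the group $Y$ still acts faithfully. Let $C\in\C_{s-1}$, $c=|C|$ and $H=Y_C$. Then $H^C$ is a transitive normal subgroup of $G_C^C$, and it suffices to bound $\len(\D_C,G_C^C)$. Since $G=YG_C$, the projections of $H$ to the $t$ factors of $Y$ are conjugate under $G_C$.

If these projections are onto, then $H\cong S^{t'}$ with $t'<t$, and the second induction applies, using Lemma~\ref{lem:add} again. If they are as in Theorem~\ref{thm:LP}(b)(i), then $H$ is $(w',d-1)$-bounded for some bounded $w'$, and the first induction applies.

Suppose finally that they are as in (b)(ii). For $\alpha\in C$, the group $G_\alpha$ acts faithfully on $Y$ by conjugation, because $Y$ is transitive. It normalises the product $S_1^t$ of the socles of the projections. Hence $|G_\alpha|=O(|S_1|^t|\Out(Y)|)$. Also $|G_\alpha|\geq r\geq k>v/2$, and $v=c\,|Y:H|$. Therefore
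\[
c\,|S|^t=O\big(|S_1|^{2t}\,|\Out(Y)|\big).
\]
As $|\Out(Y)|=O(\log^t|S|)$ and $|S_1|^2=O(|S|)$, it follows that $c=O(\log^t|S|)$ and $|S_1|\geq|S|^{1/3}$. So $c<\mu(S_1)$, and $S_1$ is not a composition factor of $H^C$. Thus $|H^C|$ is bounded, and hence so is $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chief}}\label{sec:chief}

We first use Lemma~\ref{lem:action} to restrict the group induced on the last nontrivial partition in the chain.

\begin{lemma}\label{lem:top}
Let $D$ be a point-primitive, flag-transitive group of automorphisms of a $2$-design with $e$ points and block size $m>e/2$, where $e$ is sufficiently large.
\begin{enumerate}[(a)]
\item If $D$ is affine with socle $V$, then every orbit of $D$ on $V^*\setminus\{0\}$ has size at least $e^{1/9}$.
\item Otherwise the socle of $D$ is $S^t$, with $S$ non-abelian simple, $t=O(1)$ and $e\leq\mu(S)^{O(1)}$.
\end{enumerate}
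\end{lemma}

\begin{proof}
Let $H$ be a point stabiliser. By Lemma~\ref{lem:action}, $e<2|\Omega|^4$ for every transitive $D$-set $\Omega$ on which $H$ is intransitive.

(a) Let $V$ have characteristic $p$, let $H$ be the stabiliser of $0$, and let $O$ be the orbit of $\chi\in V^*\setminus\{0\}$. The $D$-orbit of the hyperplane $\ker\chi$ has size at most $p|O|$, and $H$ is intransitive on it. This gives the result if $p\leq e^{1/8}$. Otherwise $\dim V\leq7$. Since $O$ spans $V^*$, Fisher's inequality then gives $|O|^7\geq|H|\geq m>e/2$.

(b) We use the O'Nan--Scott theorem \cite[Chapter 4]{DM}. If $D$ is of twisted wreath type, then $t\geq6$ and $D\leq\mathrm{Sym}(S)\wr S_t$ in product action. The imprimitive action of this wreath product gives $|S|^t<2(t|S|)^4$, which is false. So either the group of automorphisms induced by $H$ on a factor $S$ does not contain $S$, or $H\cap S^t$ is a product of full diagonal subgroups. In both cases $e\geq\mu(S)^{t/2}$.

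There is an $\Aut(S)$-set $\Sigma$ with $|\Sigma|\leq\mu(S)^{O(1)}$ such that every subgroup of $\Aut(S)$ not containing $S$ has an orbit that is not $S$-invariant. For alternating groups of large degree, take the $6$-subsets. For classical groups of large degree, take the totally singular $3$-spaces, or in the linear case the subspaces of dimension or codimension $3$. That these sets have the stated property follows from the classification of subgroups transitive on subsets or subspaces \cite{LPS,GGP}. For all other $S$, take the regular action of $\Aut(S)$.

Now $D\leq\Aut(S)\wr S_t$ acts on the disjoint union $\Sigma'$ of $t$ copies of $\Sigma$. In the first case above, $H$ is intransitive on some $D$-orbit in $\Sigma'$. In the second case, it is intransitive on the $D$-orbit of a pair of elements of $\Sigma'$ that correspond to each other under a diagonal subgroup. Hence $\mu(S)^{t/2}\leq e<2(t|\Sigma|)^8$, and both assertions follow.
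\end{proof}

\begin{lemma}\label{lem:small}
For each $K$ there is $w$ with the following property. If $S$ is non-abelian simple and $|S:H|\leq\mu(S)^K$, then $H$ has a subnormal series of length at most $w$ in which each factor is either $w$-bounded or a simple group $S_0$ with $\mu(S_0)>\mu(S)^{1/2}$.
\end{lemma}

\begin{proof}
If $|S|$ or $\dim S$ is bounded, use Theorem~\ref{thm:LP}(a). If $S=A_n$ with $n$ large, then $H$ has a normal subgroup $A_{n-j}$ of bounded index, with $j$ bounded \cite[Theorem 5.2A]{DM}.

So let $S$ be classical of large degree $n$ with field parameter $q$, and lift $H$ to a group of matrices. It has index $q^{O(n)}$ in the classical group, so each $H$-invariant subspace of the natural module has bounded dimension or bounded codimension. Hence the natural module has an $H$-composition factor of dimension $n-O(1)$. Modulo a normal subgroup of prime power order, the kernel of $H$ on this factor is a linear group of bounded degree, to which Theorem~\ref{thm:LP}(a) applies.

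On the large factor, $H$ induces an irreducible subgroup of index $q^{O(n)}$ in the corresponding classical group. By Aschbacher's theorem \cite{As} and Liebeck's order bound \cite{Li}, this subgroup contains the quasisimple classical group as a normal subgroup. The only alternative is a normal subgroup $\Omega^\pm$ inside a symplectic group in characteristic $2$. In each case the quotient is soluble of bounded derived length, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chief}]
Suppose that the theorem is false. Then there is a sequence of pairs $(\D,G)$ such that $s=\len(\D,G)\to\infty$ and every chief factor of $G$ has at most $v^{o(1)}$ simple direct factors. Fix a longest invariant chain for each pair.

The design $\D/\C_1$ has $v'=v/c_1$ points. Lemmas~\ref{lem:induced} and~\ref{lem:growth} give $v'>c_1/\rho$ and $v'>\rho$, so $v'>v^{1/3}$. We may therefore replace $\D$ by $\D/\C_1$ and assume that $\beta>1$.

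Let $D$ be the primitive group induced on $\C_{s-1}$. It has degree $e>\sqrt v$, and Lemma~\ref{lem:top} applies to its action on $\D/\C_{s-1}$. Let $Y$ be minimal among the normal subgroups of $G$ that act nontrivially on $\C_{s-1}$, and let $N$ be the kernel of $Y$ on $\C_{s-1}$. Then $Y/N$ is a minimal normal subgroup of $D$, and every normal subgroup of $G$ properly contained in $Y$ lies in $N$. By Lemma~\ref{lem:growth}(b), $Y$ is transitive on $\PP$.

If $D$ is affine, let $p$ be its characteristic. Otherwise $Y/N=S^t$ with $t=O(1)$ and $v\leq\mu(S)^{O(1)}$. In that case $|S|\to\infty$, and we choose $p$ as in \eqref{eq:simple}.

\medskip\noindent\emph{Claim 1: There is a constant $\kappa>0$ such that $\varphi_p(G/A)\geq v^\kappa$ for every normal subgroup $A$ of $G$ not containing $Y$.}

We have $A\cap Y\leq N$. So $G/A$ has a chief factor that is isomorphic to $Y/N$, together with its $G$-action. If $D$ is affine, apply Lemmas~\ref{lem:top}(a) and~\ref{lem:affine}. Otherwise apply \eqref{eq:simple}.

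\medskip\noindent\emph{Claim 2: $N$ is an extension of a $p$-group by a nilpotent group. If $D$ is affine, the same holds for $Y$.}

Let $A_1/A_0\cong T^j$ be a chief factor of $G$, with $T$ simple and $A_1\leq N$. Put $A=C_G(A_1/A_0)$, and recall that $j\leq v^{o(1)}$.

Suppose that $T$ is non-abelian. Then $A\cap Y\neq Y$, so $Y\cap A_1A=A_1(Y\cap A)\leq N$, and $A_1A$ does not contain $Y$. The group $G/A_1A$ embeds in $\Out(T)\wr S_j$. It is therefore a permutation group, and hence a complex linear group, of degree $j|\Out(T)|=O(j\log v)$. By Lemma~\ref{lem:frob}, this contradicts Claim~1. Thus $N$ is soluble.

If $T$ has prime order $\pi\neq p$, then $G/A\leq\GL_j(\pi)$, so Lemma~\ref{lem:frob} and Claim~1 give $Y\leq A$. Hence $N$ centralises all its chief factors of order prime to $p$. It therefore has a normal $\pi$-complement for each prime $\pi\neq p$. The intersection of these complements is a normal $p$-subgroup with nilpotent quotient. If $Y/N$ is a $p$-group, the same argument applies to $Y$. This proves Claim~2.

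\medskip
If $D$ is affine, then Claim~2 and Proposition~\ref{prop:bounded} show that $s$ is bounded, a contradiction. So $Y/N=S^t$.

\medskip\noindent\emph{Claim 3: There are an index $i=s-O(1)$ and a constant $w$ such that, for $C\in\C_i$, the group $Y_C^C$ is $w$-bounded.}

By Lemma~\ref{lem:growth}(b), $c_{s-j}\leq v^{2^{-j}}$. Since $v\leq\mu(S)^{O(1)}$, we can choose $i=s-O(1)$ with $c_i\leq\mu(S)^{1/2}$. The group $Y_CN/N$ has index at most $v$ in $S^t$, so Lemma~\ref{lem:small} applies to each of its $t$ projections. Together with Claim~2, this gives a subnormal series of $Y_C$ of bounded length. Each factor is either $w'$-bounded, for a constant $w'$, or a simple group $S_0$ with $\mu(S_0)>c_i$. No factor of the second kind can be a composition factor of $Y_C^C$. This proves Claim~3.

\medskip
The group $Y_C^C$ is a transitive normal subgroup of $G_C^C$. By Proposition~\ref{prop:bounded}, the number $i\leq\len(\D_C,G_C^C)$ is bounded. Hence $s$ is bounded, and this contradiction completes the proof.
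\end{proof}

\section{Proofs of Theorem~\ref{thm:lambda} and Corollary~\ref{cor:bounded}}\label{sec:lambda}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Choose $s_0\geq\max\{s_1,3\}$ such that $2^{3-s_0}\leq\delta_1/2$, and let $s\geq s_0$. By Theorem~\ref{thm:chief}, $\log_2|G|\geq v^{\delta_1}$. By Lemma~\ref{lem:growth}(a), $\rho<v^{\delta_1/2}$. Since $b\leq\lambda v^2$, Lemma~\ref{lem:base} gives
\[
\log_2(\lambda v^2)\geq\frac{v^{\delta_1/2}}{3\ln v}.
\]
Also $v>2^{2^{s-3}}$, so we may ensure that $v$ is as large as we like by increasing $s_0$. Then $\lambda\geq2^{v^\delta}$ with $\delta=\delta_1/3$.

It follows that $\log_2\log_2\lambda(s)\geq\delta\,2^{s-3}$ for $s\geq s_0$. In the other direction, \cite[Construction 6.1 and Proposition 6.2]{ADP} with $d=2$ give a flag-transitive, $s$-chain-imprimitive $2$-design with $e_1=3$ and $e_i=2+e_1\cdots e_{i-1}$. It has $v=2^{2^s}-1$ points, and so $\lambda(s)<2^v<2^{2^{2^s}}$. Thus
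\[
s-3+\log_2\delta\leq\log_2\log_2\log_2\lambda(s)<s
\]
for all $s\geq s_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
If $\D$ is symmetric then $\lambda<v$. If $G$ is quasiprimitive, then it acts faithfully and primitively on a maximal proper invariant partition, so its composition length is $O(\log v)$ by \cite{GPRV}. If $s$ is large enough to apply Theorem~\ref{thm:lambda} or Theorem~\ref{thm:chief}, respectively, then in each case $v$ is bounded, and hence so is $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP0}
C. Amarra, A. Devillers and C.E. Praeger, Block-transitive $2$-designs with a chain of imprimitive partitions. arXiv:2303.11655.

\bibitem{ADP}
C. Amarra, A. Devillers and C.E. Praeger, Chain-imprimitive, flag-transitive $2$-designs. arXiv:2401.13885.

\bibitem{As}
M. Aschbacher, On the maximal subgroups of the finite classical groups. Invent. Math. 76 (1984), 469--514.

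\bibitem{Ba}
L. Babai, On the order of uniprimitive permutation groups. Ann. of Math. 113 (1981), 553--568.

\bibitem{CZ}
A.R. Camina and P.-H. Zieschang, On the normal structure of flag transitive automorphism groups of $2$-designs. J. London Math. Soc. 41 (1990), 555--564.

\bibitem{Da}
H. Davies, Flag-transitivity and primitivity. Discrete Math. 63 (1987), 91--93.

\bibitem{DP}
A. Devillers and C.E. Praeger, On flag-transitive imprimitive $2$-designs. J. Combin. Des. 29 (2021), 552--574.

\bibitem{DM}
J.D. Dixon and B. Mortimer, Permutation Groups. Springer, 1996.

\bibitem{FT}
W. Feit and J. Tits, Projective representations of minimum degree of group extensions. Canad. J. Math. 30 (1978), 1092--1102.

\bibitem{GGP}
M. Giudici, S.P. Glasby and C.E. Praeger, Subgroups of classical groups that are transitive on subspaces. J. Algebra 636 (2023), 804--868.

\bibitem{GPRV}
S.P. Glasby, C.E. Praeger, K. Rosa and G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups. J. London Math. Soc. 98 (2018), 557--572.

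\bibitem{HM}
D.G. Higman and J.E. McLaughlin, Geometric $ABA$-groups. Illinois J. Math. 5 (1961), 382--397.

\bibitem{Ja}
G.D. James, On the minimal dimensions of irreducible representations of symmetric groups. Math. Proc. Cambridge Philos. Soc. 94 (1983), 417--424.

\bibitem{KL}
P. Kleidman and M.W. Liebeck, The Subgroup Structure of the Finite Classical Groups. Cambridge University Press, 1990.

\bibitem{LP}
M.J. Larsen and R. Pink, Finite subgroups of algebraic groups. J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem{Li}
M.W. Liebeck, On the orders of maximal subgroups of the finite classical groups. Proc. London Math. Soc. 50 (1985), 426--446.

\bibitem{LPS}
M.W. Liebeck, C.E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups. Mem. Amer. Math. Soc. 86 (1990), no. 432.

\bibitem{LS}
M.W. Liebeck and G.M. Seitz, On the subgroup structure of exceptional groups of Lie type. Trans. Amer. Math. Soc. 350 (1998), 3409--3482.

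\bibitem{Mo}
A. Montinaro, The Higman--McLaughlin theorem for the flag-transitive $2$-designs with $\lambda$ prime. arXiv:2504.11407.

\end{thebibliography}
\end{document}
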